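\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\Sph{\mathcal S}
\newcommand\dist{\operatorname{dist}}

\title[The local fractional maximal function]
{An elementary proof of the regularity of the local fractional maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 46E35}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Heikkinen, Kinnunen,
Korvenp\"a\"a and Tuominen on the weak gradient of the local fractional maximal
function. The pointwise estimate comes from comparing two balls, and the
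$L^p\to L^q$ estimate from two changes of variables. No bounds for spherical
maximal operators are used. The argument covers a larger range of exponents,
and an example shows that the resulting upper bound for the order of the
operator is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fractional maximal operators improve both the integrability and the smoothness
of a function. Kinnunen and Saksman \cite{KS} showed that the global fractional
maximal function of $u\in L^p(\rn)$, with $p>1$ and $1\le\alpha<n/p$, satisfies
$|D\M_\alpha u|\le C\M_{\alpha-1}u$ almost everywhere. For the regularity theory
of the Hardy--Littlewood maximal function we refer to \cite{HM}, \cite{HO},
\cite{K}, \cite{KL} and \cite{L}.

This paper is concerned with an open set $\Omega\subsetneq\rn$, $n\ge2$, where
the radii are limited by $\delta(x)=\dist(x,\rn\setminus\Omega)$. The local
fractional maximal function and its spherical counterpart are
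\begin{align*}
\M_{\alpha,\Omega}u(x)&=\sup_{0<r<\delta(x)}
\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|u|\,dy,\\
\Sph_{\alpha,\Omega}u(x)&=\sup_{0<r<\delta(x)}
\frac{r^\alpha}{\mathcal H^{n-1}(\partial B(x,r))}
\int_{\partial B(x,r)}|u|\,d\mathcal H^{n-1}.
\end{align*}
Heikkinen, Kinnunen, Korvenp\"a\"a and Tuominen \cite[Theorem 3.2]{HKKT} proved
that if $u\in L^p(\Omega)$ and
\begin{equation}\label{old range}
p>\frac n{n-1},\qquad
1\le\alpha<1+\min\Big\{\frac{n-1}p,\ n-\frac{2n}{(n-1)p}\Big\},
\end{equation}
then $\M_{\alpha,\Omega}u$ has a weak gradient in $L^q(\Omega)$, where
$q=np/(n-(\alpha-1)p)$, and
\begin{equation}\label{old estimate}
|D\M_{\alpha,\Omega}u(x)|\le
C(n)\big(\M_{\alpha-1,\Omega}u(x)+\Sph_{\alpha-1,\Omega}u(x)\big)
\end{equation}
for almost every $x\in\Omega$. In their proof, both the existence and the
integrability of the gradient rest on the boundedness of
$\Sph_{\alpha-1,\Omega}$ from $L^p$ to $L^q$. That bound is derived from the
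theorems of Stein \cite{St}, Bourgain \cite{Bo}, Schlag \cite{S} and Schlag and
Sogge \cite{SS}, together with Littlewood--Paley theory.

Ramos, Saari and Weigt \cite{RSW} observed that the spherical term can be
replaced by a weighted average over the single sphere $\partial B(x,\delta(x))$.
By decomposing this average in angle and scale, they obtained $L^p\to L^p$ bounds
for the gradient. These hold in every open set when $\alpha=1$ and $p>1+1/n$, and
for all $p>1$ under further assumptions. As they point out, their argument does
not give the gain from $p$ to $q$. As far as we know, that gain has only been
available through the spherical maximal theorems.

We prove the whole theorem using nothing deeper than the Hardy--Littlewood
maximal theorem, Rademacher's theorem and the area formula. The proof works for
\[
p>1+\frac1n,\qquad 1\le\alpha\le1+\frac{n-1}p,
\]
which contains \eqref{old range}. The pointwise estimate follows from a
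two-point inequality whose proof takes a few lines. For the norm estimate we
bound the weighted average of \cite{RSW} in $L^p$ and in a weighted $L^{np}$
space. Each bound comes from a change of variables, and the second depends on a
geometric fact: $n$ points in general position lie on at most two of the spheres
$\partial B(x,\delta(x))$, apart from degenerate cases.

Several ingredients come from earlier work. Lemma \ref{two point} is an
inequality of Haj\l asz type \cite{H}, and is close in spirit to the arguments
of \cite{HO} and \cite{KS}. Lemma \ref{smooth} is essentially
\cite[Propositions 3.1 and 5.1]{RSW}; we prove it by differentiating at an
optimal radius, as in \cite{L} and \cite{HM}. The estimate in Lemma \ref{Lp} is
also from \cite{RSW}, where the proof is longer, and the convexity used in
Lemma \ref{Lnp} is a form of \cite[Proposition 6.1]{RSW}. The scheme of
Lemma \ref{Lnp}, an $n$-fold change of variables combined with a lower bound for
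an integral of determinants, is known for smooth families of hypersurfaces, see
Oberlin \cite{O} and Gressman \cite{G}. Our contribution is to carry it out for
the merely Lipschitz radius $\delta$, with convexity controlling the
multiplicity. All these steps are proved below.

Section \ref{sec:prelim} collects the tools, Section \ref{sec:derivative}
contains the proof, and Section \ref{sec:example} shows that the upper bound for
$\alpha$ cannot be raised.

\section{Notation and preliminaries}\label{sec:prelim}

Functions on $\Omega$ are taken to be Borel measurable and are extended by zero.
The letter $C$ stands for positive constants depending only on $n$, $p$ and
$\alpha$. We write $\omega_n=|B(0,1)|$, $\Sigma=\partial B(0,1)$, and $d\theta$
for $d\mathcal H^{n-1}(\theta)$ on $\Sigma$.

The function $\delta$ is $1$-Lipschitz in $\rn$, and hence differentiable almost
everywhere. It decreases at unit rate towards a nearest point of the complement,
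so $|D\delta(x)|=1$ at its points of differentiability in $\Omega$. At such
points,
\begin{equation}\label{weight}
|\theta+D\delta(x)|^2=2(1+\theta\cdot D\delta(x)),\qquad\theta\in\Sigma.
\end{equation}

Let $p>1$, $0\le\alpha-1<n/p$ and $q=np/(n-(\alpha-1)p)$. H\"older's inequality
gives
$\M_{\alpha-1,\Omega}u\le C\|u\|_{L^p(\Omega)}^{1-p/q}(\M_{0,\Omega}u)^{p/q}$.
Thus the Hardy--Littlewood maximal theorem implies the standard estimate
\begin{equation}\label{HL}
\|\M_{\alpha-1,\Omega}u\|_{L^q(\Omega)}\le C\|u\|_{L^p(\Omega)}.
\end{equation}

We use the area formula \cite[3.2.5 and 3.2.20]{F} in the following form. Let
$N$ be a smooth $m$-dimensional submanifold of a Euclidean space, and let
$\Phi\colon N\to\mathbb R^m$ be locally Lipschitz, with Jacobian $J\Phi\ge0$. If
$\Phi$ is at most $k$-to-one on a Borel set $E\subset N$, then
\begin{equation}\label{area}
\int_E(g\circ\Phi)\,J\Phi\,d\mathcal H^m\le k\int_{\mathbb R^m}g\,dy
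\end{equation}
for every Borel function $g\ge0$.

The last tool is Busemann's random simplex inequality \cite{Bu}. We do not need
the sharp constant, and without it the proof is immediate.

\begin{lemma}\label{simplex}
If $K\subset\rn$ is a Borel set, then
\[
|K|^{n+1}\le(n+1)2^n\int_{K^n}|\det(z_1,\dots,z_n)|\,dz_1\cdots dz_n.
\]
\end{lemma}

\begin{proof}
Any $n+1$ vectors in $\rn$ satisfy a nontrivial linear relation. Dividing by a
coefficient of largest modulus, we see that one of the vectors is a combination
of the others with coefficients in $[-1,1]$. Such combinations of
$z_1,\dots,z_n$ form a set of measure $2^n|\det(z_1,\dots,z_n)|$. By Fubini's
theorem, $K^{n+1}$ is therefore covered by $n+1$ sets, each of measure at most
$2^n\int_{K^n}|\det|$.
\end{proof}

\section{Derivative of the local fractional maximal function}
\label{sec:derivative}

We begin with the inequality behind the pointwise estimate.

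\begin{lemma}\label{two point}
Let $1\le\alpha\le n$ and $u\in L^1_{\mathrm{loc}}(\Omega)$. Then, for all
distinct $x,y\in\Omega$,
\[
\M_{\alpha,\Omega}u(x)\le
\M_{\alpha,\Omega}u(y)+2n|x-y|\,\Sph_{\alpha-1,\Omega}u(x).
\]
\end{lemma}

\begin{proof}
Let $h=|x-y|$, $0<r<\delta(x)$ and $r'=\max\{r-2h,0\}$. If $r'>0$, then
$B(x,r')\subset B(y,r-h)$ and $r-h<\delta(y)$. Since $\alpha\le n$, it follows
that
\[
\frac{r^{\alpha-n}}{\omega_n}\int_{B(x,r')}|u|\,dz\le\M_{\alpha,\Omega}u(y).
\]
This is trivially true also when $r'=0$. On the rest of $B(x,r)$, polar
coordinates give
\begin{align*}
\frac{r^{\alpha-n}}{\omega_n}\int_{B(x,r)\setminus B(x,r')}|u|\,dz
&\le nr^{\alpha-n}\,\Sph_{\alpha-1,\Omega}u(x)\int_{r'}^rt^{n-\alpha}\,dt\\
&\le2nh\,\Sph_{\alpha-1,\Omega}u(x).
\end{align*}
We add the two estimates and take the supremum over $r$.
\end{proof}

In the next three lemmas, $u$ is a nonnegative function in $C_0^\infty(\Omega)$.
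At the points $x\in\Omega$ where $\delta$ is differentiable, we set
\[
Tu(x)=\int_\Sigma u(x+\delta(x)\theta)\,|\theta+D\delta(x)|\,d\theta.
\]

\begin{lemma}\label{smooth}
Let $1\le\alpha\le n$. Then $\M_{\alpha,\Omega}u$ is locally Lipschitz in
$\Omega$, and almost everywhere in $\Omega$ we have
\[
|D\M_{\alpha,\Omega}u|\le
n\M_{\alpha-1,\Omega}u+\omega_n^{-1}\delta^{\alpha-1}Tu.
\]
\end{lemma}

\begin{proof}
Write $v=\M_{\alpha,\Omega}u$. Since
$\Sph_{\alpha-1,\Omega}u\le\delta^{\alpha-1}\max u$, Lemma \ref{two point} shows
that $v$ is locally Lipschitz. The function
$A(x,r)=\omega_n^{-1}r^{\alpha-n}\int_{B(x,r)}u\,dy$ is smooth for $r>0$ and
tends to zero as $r\to0$. By Gauss' theorem and polar coordinates,
\begin{align*}
D_xA(x,r)&=\frac{r^{\alpha-1}}{\omega_n}
\int_\Sigma u(x+r\theta)\,\theta\,d\theta,\\
\partial_rA(x,r)&=\frac{r^{\alpha-1}}{\omega_n}
\int_\Sigma u(x+r\theta)\,d\theta-(n-\alpha)\frac{A(x,r)}r.
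\end{align*}
Let $v$ and $\delta$ be differentiable at $x$, and choose $0<r\le\delta(x)$ with
$v(x)=A(x,r)$. Note that $A(x,r)/r\le\M_{\alpha-1,\Omega}u(x)$.

If $r<\delta(x)$, then $v-A(\cdot,r)$ has a local minimum at $x$, and
$\partial_rA(x,r)=0$. Hence $|Dv(x)|=|D_xA(x,r)|\le(n-\alpha)A(x,r)/r$.

If $r=\delta(x)$, then $v-A(\cdot,\delta(\cdot))$ has a minimum at $x$. Hence
\[
Dv(x)=\frac{r^{\alpha-1}}{\omega_n}
\int_\Sigma u(x+r\theta)(\theta+D\delta(x))\,d\theta
-(n-\alpha)\frac{A(x,r)}r\,D\delta(x).
\]
The claim follows in both cases.
\end{proof}

It remains to estimate $Tu$. The first bound uses the fact that the squared
weight is, up to a factor $2$, the Jacobian of $x\mapsto x+\delta(x)\theta$.

\begin{lemma}\label{Lp}
If $1+1/n<p<\infty$, then
\[
\int_\Omega(Tu)^p\,dx\le C\int_\Omega u^p\,dx.
\]
\end{lemma}

\begin{proof}
Put $w=|\theta+D\delta(x)|$, the distance from $\theta$ to the point
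$-D\delta(x)\in\Sigma$. The assumption on $p$ means that $(p-2)/(p-1)>1-n$, and
so $\int_\Sigma w^{(p-2)/(p-1)}\,d\theta\le C$. Writing $w=w^{2/p}w^{1-2/p}$, we
obtain from H\"older's inequality and \eqref{weight} that
\[
Tu(x)^p\le C\int_\Sigma
u(x+\delta(x)\theta)^p(1+\theta\cdot D\delta(x))\,d\theta.
\]
Fix $\theta$. For each $z\perp\theta$, the function
$\phi_z(t)=t+\delta(z+t\theta)$ is Lipschitz and nondecreasing on $\mathbb R$.
With $x=z+t\theta$, Fubini's theorem and the substitution rule give
\begin{align*}
\int_\Omega u(x+\delta(x)\theta)^p(1+\theta\cdot D\delta(x))\,dx
&\le\int_{\theta^\perp}\int_{\mathbb R}
u(z+\phi_z(t)\theta)^p\phi_z'(t)\,dt\,dz\\
&\le\int_\Omega u^p\,dx.
\end{align*}
Integration over $\theta$ finishes the proof.
\end{proof}

The second bound uses $n$ points of the sphere instead of one.

\begin{lemma}\label{Lnp}
If $1+1/n<p<\infty$, then
\[
\int_\Omega\delta^{n(n-1)}(Tu)^{np}\,dx\le C\Big(\int_\Omega u^p\,dx\Big)^n.
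\]
\end{lemma}

\begin{proof}
Let $\delta$ be differentiable at $x$. We write $e=D\delta(x)$,
$f(\theta)=u(x+\delta(x)\theta)$, $w(\theta)=|\theta+e|$ and $s=np/(n+1)>1$.
The formula $z=t(\theta+e)$, with $t>0$ and $\theta\in\Sigma\setminus\{-e\}$,
defines coordinates in the half-space $\{z:z\cdot e>0\}$. By \eqref{weight},
\[
dz=t^{n-1}\,\theta\cdot(\theta+e)\,dt\,d\theta
=\tfrac12t^{n-1}w^2\,dt\,d\theta.
\]
Let $K$ be the set where $0<t<\rho(\theta)$, with $\rho^n=f^sw^{s-2}$. By
H\"older's inequality,
\[
|K|=\frac1{2n}\int_\Sigma(fw)^s\,d\theta\ge C^{-1}Tu(x)^s.
\]
Moreover, $\rho^{n+1}w^2=f^pw^{p-2/n}\le Cf^p$, because $w\le2$ and $p>2/n$. We
apply Lemma \ref{simplex} to $K$ and integrate out the variables
$t_1,\dots,t_n$. This yields
\begin{equation}\label{det}
\begin{split}
Tu(x)^{np}
&\le C\int_{\Sigma^n}|\det(\theta_1+e,\dots,\theta_n+e)|
\prod_{i=1}^n\rho(\theta_i)^{n+1}w(\theta_i)^2\,d\theta_i\\
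&\le C\int_{\Sigma^n}|\det(\theta_1+e,\dots,\theta_n+e)|
\prod_{i=1}^nf(\theta_i)^p\,d\theta_i,
\end{split}
\end{equation}
where $\Sigma^n$ is the product of $n$ copies of $\Sigma$.

The determinant in \eqref{det} appears in the Jacobian of the locally Lipschitz
map $\Phi\colon\Omega\times\Sigma^n\to(\rn)^n$,
\[
\Phi(x,\theta_1,\dots,\theta_n)
=(x+\delta(x)\theta_1,\dots,x+\delta(x)\theta_n).
\]
Indeed, its differential sends $(\xi,\tau_1,\dots,\tau_n)$, where
$\tau_i\perp\theta_i$, to the vectors $\xi+(\xi\cdot e)\theta_i+\delta(x)\tau_i$.
The component of the $i$th vector along $\theta_i$ is $\xi\cdot(\theta_i+e)$,
which does not involve $\tau_1,\dots,\tau_n$. Thus the differential is block
triangular, and
\[
J\Phi=\delta(x)^{n(n-1)}
|\det(\theta_1+D\delta(x),\dots,\theta_n+D\delta(x))|.
\]

Let $E$ be the set where $\delta$ is differentiable at $x$ and $J\Phi>0$. We
claim that $\Phi$ is at most two-to-one on $E$. Fix $(y_1,\dots,y_n)\in\Phi(E)$.
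A preimage in $E$ is determined by its first component $x$, and for it the
vectors $\theta_i+D\delta(x)$ form a basis of $\rn$. Hence the vectors
$y_i-y_1=\delta(x)(\theta_i-\theta_1)$, $i=2,\dots,n$, are linearly independent.
The points equidistant from $y_1,\dots,y_n$ therefore form a line $\ell$, whose
direction $\xi$ is orthogonal to these vectors. The function
\[
\psi(z)=|z-y_1|^2-\delta(z)^2
=\sup_{b\notin\Omega}\big(|z-y_1|^2-|z-b|^2\big)
\]
is a supremum of affine functions, and so it is convex. For every preimage in
$E$ we have $x\in\ell$, $\psi(x)=0$ and
\[
\xi\cdot D\psi(x)=-2\delta(x)\,\xi\cdot(\theta_1+D\delta(x))\ne0,
\]
since otherwise $\xi$ would be orthogonal to all the vectors
$\theta_i+D\delta(x)$. A convex function on a line has at most two zeros with
nonzero derivative. This proves the claim.

Finally, let $g(y_1,\dots,y_n)=\prod_iu(y_i)^p$. By \eqref{det} and
\eqref{area},
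\[
\int_\Omega\delta^{n(n-1)}(Tu)^{np}\,dx
\le C\int_E(g\circ\Phi)\,J\Phi\,d\mathcal H^{n^2}
\le2C\Big(\int_\Omega u^p\,dx\Big)^n.\qedhere
\]
\end{proof}

We can now prove the main result. Since $n/(n-1)>1+1/n$, it applies whenever
\eqref{old range} holds, and \eqref{pointwise} implies \eqref{old estimate}.
Thus it contains \cite[Theorem 3.2]{HKKT}.

\begin{theorem}\label{main}
Let $1+1/n<p<\infty$, $1\le\alpha\le1+(n-1)/p$ and $q=np/(n-(\alpha-1)p)$. If
$u\in L^p(\Omega)$, then $\M_{\alpha,\Omega}u\in W^{1,q}_{\mathrm{loc}}(\Omega)$
and
\begin{equation}\label{norm}
\|D\M_{\alpha,\Omega}u\|_{L^q(\Omega)}\le C\|u\|_{L^p(\Omega)}.
\end{equation}
Moreover, for almost every $x\in\Omega$,
\begin{equation}\label{pointwise}
|D\M_{\alpha,\Omega}u(x)|\le2n\,\Sph_{\alpha-1,\Omega}u(x).
\end{equation}
\end{theorem}

\begin{proof}
The assumptions imply that $\alpha<n$ and $1\le q/p\le n$. We may assume that
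$u\ge0$ and $\|u\|_{L^p(\Omega)}=1$.

First let $u\in C_0^\infty(\Omega)$, and put $F=\delta^n(Tu)^p$. Since
$(\alpha-1)q=n(q/p-1)$, Lemmas \ref{Lp} and \ref{Lnp} give
\[
\int_\Omega(\delta^{\alpha-1}Tu)^q\,dx
=\int_\Omega F^{q/p}\,\frac{dx}{\delta^n}
\le\int_\Omega(F+F^n)\,\frac{dx}{\delta^n}\le C.
\]
Together with Lemma \ref{smooth} and \eqref{HL}, this proves \eqref{norm} for
such $u$.

In general, choose nonnegative $u_j\in C_0^\infty(\Omega)$ converging to $u$ in
$L^p(\Omega)$, and write $v=\M_{\alpha,\Omega}u$. We have
\[
|\M_{\alpha,\Omega}u_j-v|\le\M_{\alpha,\Omega}(u_j-u)
\le\delta\,\M_{\alpha-1,\Omega}(u_j-u).
\]
By \eqref{HL}, $\M_{\alpha,\Omega}u_j\to v$ in $L^q_{\mathrm{loc}}(\Omega)$. The
gradients are bounded in $L^q(\Omega)$, so by weak compactness $v$ has a weak
gradient that satisfies \eqref{norm}.

For a unit vector $\xi$, the quotients $(v(x)-v(x-h\xi))/h$ converge to
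$\xi\cdot Dv(x)$ in $L^1_{\mathrm{loc}}(\Omega)$ as $h\to0^+$, and hence almost
everywhere along a sequence. By Lemma \ref{two point}, they are at most
$2n\,\Sph_{\alpha-1,\Omega}u(x)$. Letting $\xi$ run through a countable dense
subset of $\Sigma$, we obtain \eqref{pointwise}.
\end{proof}

\begin{remark}
If one grants, as in \cite{HKKT}, that $\Sph_{\alpha-1,\Omega}u\in L^q(\Omega)$
in the range \eqref{old range}, then Lemma \ref{two point} alone proves
\cite[Theorem 3.2]{HKKT}. It bounds the difference quotients of
$\M_{\alpha,\Omega}u$ uniformly in $L^q$, so the weak gradient exists and lies
in $L^q(\Omega)$, and the last paragraph above gives \eqref{pointwise}. The
purpose of the other lemmas is to remove the spherical maximal theorems from the
proof.
\end{remark}

\section{An example}\label{sec:example}

The following example is not needed for the proof. It shows that the condition
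$\alpha\le1+(n-1)/p$, or equivalently $q\le np$, is necessary for \eqref{norm}
even in a ball.

\begin{example}
Let $\Omega=B(0,1)$, $1<p<\infty$ and $1\le\alpha<1+n/p$, and suppose that
\eqref{norm} holds. For small $\eps>0$, let $u$ be the characteristic function
of the shell $R=\{y:1-\eps<|y|<1\}$, and let $v=\M_{\alpha,\Omega}u$. If
$|x|<\eps/4$, then $B(x,\delta(x))\supset B(0,1-\eps/2)$. Hence
$v(x)\ge c\eps$, with $c=c(n,\alpha)>0$.

Now let $L>1$ and $L\eps<|x|<2L\eps<1/4$. A ball $B(x,r)\subset\Omega$ that
meets $R$ has $r>1/2$. For $y\in B(x,r)\cap R$, squaring $|y-x|<1-|x|$ gives
\[
2(|x|-x\cdot y)<1-|y|^2<2\eps,
\]
so that $y\cdot x/|x|>1-1/L$. This part of $R$ has measure at most
$C\eps L^{(1-n)/2}$. Fixing $L=L(n,\alpha)$ large, we get $v(x)\le c\eps/2$.

The mean oscillation of $v$ over $B(0,2L\eps)$ is thus at least $C^{-1}\eps$.
By the Poincar\'e inequality and \eqref{norm},
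\[
\eps^{n/q}\le C\|Dv\|_{L^q(\Omega)}\le C\|u\|_{L^p(\Omega)}\le C\eps^{1/p}.
\]
Letting $\eps\to0$ shows that $q\le np$.
\end{example}

\end{document}
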